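\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal frequency hopping sequence sets of every large length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Peng-Fan bound, $M$ frequency hopping sequences (FHSs) of length $n$ with maximum Hamming correlation at most $\lambda\ge1$ need at least $(nM+1)/k$ frequencies, where $k=\lambda M+1$. We determine the exact minimum for every $n\ge k^{Ck}$, where $C$ is an absolute constant. It is $\lceil (nM+1)/k\rceil$, unless $n$ is even, $\lambda$ is odd and $k$ divides $nM+1$, in which case it is one more. This settles the existence of optimal FHS sets for all large lengths. We also give an algebraic construction of optimal FHS sets of length $2(2^m-1)$ with the largest possible number of sequences.
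\end{abstract}

\section{Introduction}

In a frequency hopping multiple-access system, each user changes frequency according to a periodic sequence. Two users interfere when they occupy the same frequency at the same time, so one wants sequences with small Hamming correlation over few frequencies. The standard benchmarks are the Lempel-Greenberger bound \cite{LG} for one sequence and the Peng-Fan bounds \cite{PF} for a set.

Many sets meeting these bounds have been obtained from finite fields, cyclotomy and recursion \cite{CGY,FMM,GMY,ZCTY}. Bao and Ji \cite{BJ} gave one algebraic and five combinatorial families, and later constructions include \cite{CLLL,CFW,NX}. In these families the length has a special arithmetic form, to which the alphabet size is tied. The table shows some examples. For the related problem of group-invariant packings, asymptotically optimal results were recently obtained by Chee \cite{Chee}. An approximate packing does not suffice here, since in the extreme case of the Peng-Fan bound all nontrivial correlation values must be equal.

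\begin{table}[ht]
\caption{Some earlier optimal FHS sets and those of this paper}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Length & Sequences & $H_{max}$ & Alphabet size & Main constraints & Reference\\ \hline
$p(p^m-1)$ & $p^{u-1}$ & $p^{m-u+1}$ & $p^u$ & $m\ge u>1$ & \cite{BJ}\\ \hline
$tv$ & $\lfloor (p_1-1)/t\rfloor$ & $t$ & $v$ & $1<t<p_1$ & \cite{BJ}\\ \hline
$3v$ & $2$ & $4$ & $(3v+1)/4$ & $p\equiv1 \pmod 4$ for all $p\mid v$; $25\nmid v$ & \cite{BJ}\\ \hline
$q^m-1$ & $e$ & $dq^t$ & $e+1$ & $d\mid q-1$, $de=q^{m-t}-1$, $e$ large & \cite{NX}\\ \hline
$2(2^m-1)$ & $2^m+1$ & $2$ & $2^m$ & $m\ge3$ & Theorem \ref{alg}\\ \hline
$n$ & $M$ & $\lambda$ & any $l$ with Peng-Fan bound $\lambda$ & $n\ge k^{4Ck}$, one necessary exception & Corollary \ref{opt}\\ \hline
\end{tabular}

\smallskip
$p$ is a prime, $q$ is a prime power, $p_1$ is the least prime factor of $v$, and $k=\lambda M+1$.
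\end{table}

Our main result, Theorem \ref{main}, gives the least alphabet size for every $M$, every $\lambda\ge1$ and every length $n\ge k^{Ck}$. In this range it removes all conditions on prime factors from the combinatorial families of \cite{BJ}, and it reduces their alphabets to the minimum. To our knowledge, such a result was not known even for general fixed $M$ and $\lambda$ with $n\to\infty$. The algebraic family of \cite{BJ} lies outside this range. For its case $p=2$, $u=m\ge3$, we raise the number of sequences from $2^{m-1}$ to $2^m+1$ and show that this is the maximum.

The main proof uses absorption. It follows Montgomery's distributive method \cite{Mon}, which M\"uyesser and Pokrovskiy \cite{MP} applied to matching problems in groups. Our local configurations are in the spirit of those used for graph decompositions and designs in \cite{BKLO,Kee}. We also use regularity boosting \cite{GKLO} and the R\"odl nibble \cite{Rodl} in Kahn's fractional form \cite{Kahn}. We prove the versions of these two tools that we need.

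Section II recalls the bounds and gives a parity obstruction. Section III contains the algebraic construction, and Section IV proves the main theorem. Section V discusses what remains open.

\section{Preliminaries}

An FHS of length $n\ge2$ over an alphabet of size $l$ is a map from $\Z_n$ to that alphabet. The \emph{Hamming correlation} of two FHSs is
\[
H_{X,Y}(\tau)=|\{t\in\Z_n: X(t)=Y(t+\tau)\}|.
\]
This value is \emph{nontrivial} unless $X=Y$ and $\tau=0$. For a set $S$ of $M$ such sequences, $H(S)$ denotes the largest nontrivial value. If $H(S)=\lambda$, then $S$ is an \emph{$(n,M,\lambda;l)$-FHS set}.

\begin{lemma}[\cite{PF}]\label{pf}
With $I=\lfloor nM/l\rfloor$, we have
\[
H(S)\ge\left\lceil\frac{2InM-(I+1)Il}{(nM-1)M}\right\rceil .
\]
\end{lemma}

The set is \emph{optimal} if equality holds. The other Peng-Fan bound has the same value \cite{CLLL}. The bound can be simplified as in \cite{BJ}. Let $l<nM$ and write $nM=Il+j$. The fraction equals $(I-\eta)/M$, where $\eta=I(l-1-j)/(nM-1)\in[0,1)$. So the bound is $\lceil I/M\rceil$, which is the least integer $\lambda$ with
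\begin{equation}\label{bound}
l(\lambda M+1)\ge nM+1 .
\end{equation}

\begin{lemma}\label{nec}
If $\lambda\ge1$ and $H(S)\le\lambda$, then (\ref{bound}) holds. Equality forces every nontrivial correlation value to be $\lambda$, and is impossible if $n$ is even and $\lambda$ is odd.
\end{lemma}

\begin{IEEEproof}
Let $k=\lambda M+1$, and let frequency $f$ occur $b_f$ times in total. The $M(nM-1)$ nontrivial values sum to $\sum_f b_f(b_f-1)$. Since $(b_f-k)(b_f-k+1)\ge0$,
\[
(k-1)(2nM-lk)\le\sum_f b_f(b_f-1)\le(k-1)(nM-1).
\]
This gives (\ref{bound}) and the claim about equality. Finally, $H_{X,X}(n/2)$ is even, because $t$ is counted exactly when $t+n/2$ is.
\end{IEEEproof}

The constructions rely on two published results.

\begin{lemma}[{\cite[Lemma 10.7]{Mon}}]\label{template}
There is $m_0$ such that for every $m\ge m_0$ some bipartite graph with classes $X$ and $Y\sqcup Z$ has the following properties. It has maximum degree at most $100$, $|X|=3m$ and $|Y|=|Z|=2m$. For every $m$-subset $Z'\subseteq Z$, it has a perfect matching between $X$ and $Y\cup Z'$.
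\end{lemma}

\begin{lemma}[\cite{McD}]\label{mcd}
If a function $Y$ of $N$ independent random variables changes by at most $1$ when one variable changes, then $\Pr(Y\le\E Y-a)\le e^{-2a^2/N}$ for $a>0$.
\end{lemma}

\section{Algebraic Construction}

{\bf Construction A}\ \ Let $q=2^m\ge8$, and let $\theta\in GF(q)$ have absolute trace $1$. Identify $\Z_{2(q-1)}$ with the cyclic group $GF(2)\times GF(q)^*$. Let $S$ consist of the sequences
\[
X_a(i,y)=i+y+(a+\theta i)y^2\quad(a\in GF(q)),\qquad X_\infty(i,y)=i+y^2 .
\]

\begin{theorem}\label{alg}
The set $S$ is an optimal $(2(q-1),q+1,2;q)$-FHS set. No set with the same length, alphabet size and correlation has more sequences.
\end{theorem}

\begin{IEEEproof}
For $j\in GF(2)$ and $b,c\in GF(q)$, put
\[
W_{j,c,b}(i,y)=i+j+cy+(b+\theta ic^2)y^2 .
\]
Shifting by $(j,c)\in GF(2)\times GF(q)^*$ turns $X_a$ into $W_{j,c,(a+\theta j)c^2}$ and $X_\infty$ into $W_{j,0,c^2}$. All these index triples are distinct. As squaring is additive, every nontrivial correlation value is the number of solutions $(i,y)$ of
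\[
j+cy+(b+\theta ic^2)y^2=0
\]
for some $(j,c,b)\ne(0,0,0)$.

Case 1: $c=0$. There is at most one $y\ne0$ for each $i$.

Case 2: $c\ne0$. With $z=1/(cy)$, the equation reads $jz^2+z=b/c^2+\theta i$. If $j=0$, there is at most one $z$ for each $i$. If $j=1$, the right side must have trace $0$. This determines $i$ and leaves at most two values of $z$.

Hence $H(S)\le2$. Since (\ref{bound}) fails for $\lambda=1$, the set is optimal.

Now suppose that there were $q+2$ sequences. They have $(q+2)(2q-2)>q(2q+1)$ shifts, so some $2q+2$ shifts start with the same frequency. Any two of these agree in at most one of the other $2q-3$ positions. Since $\binom x2\ge2x-3$ for integers $x$, each of those positions gives at least $2(2q+2)-3q=q+4$ agreeing pairs. Thus $(2q-3)(q+4)\le(q+1)(2q+1)$, that is, $2q\le13$, a contradiction.
\end{IEEEproof}

\section{Combinatorial Constructions}

\begin{theorem}\label{main}
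There is an absolute constant $C$ with the following property. Let $M,\lambda\ge1$, $k=\lambda M+1$ and $n\ge k^{Ck}$. A set $S$ of $M$ FHSs of length $n$ over an alphabet of size $l$ with $H(S)\le\lambda$ exists if and only if
\[
lk\ge\begin{cases} nM+2&\text{if $n$ is even and $\lambda$ is odd},\\ nM+1&\text{otherwise}.\end{cases}
\]
\end{theorem}

Necessity is Lemma \ref{nec}. In this section we keep the hypotheses of the theorem and put $r=\binom{k+1}2$. We write $A\lesssim B$ if $A\le k^{O(1)}B$, with an absolute exponent. A statement about \emph{small} sets means that it holds for sets of size at most $k^{-c}n$, for some absolute constant $c$ that may depend on the statement. The constant $C$ is chosen last.

\subsection{Combinatorial Characterization of FHS Sets}

We use the description of FHS sets by difference packings \cite{FMM,GMY}. Call the elements of $P=\{0,\ldots,M-1\}\times\Z_n$ \emph{points}, and let $P^*=P\cup(\{\infty\}\times\Z_n)$. The element $(i,x)$ has \emph{row} $i$ and \emph{parity} $x+2\Z_n$. Together these form its \emph{colour}. If $n$ is odd, every element is even.

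The group $\Z_n$ acts by translation on second coordinates. For distinct $a,b\in P^*$, not both in row $\infty$, let $[ab]$ be the orbit of $\{a,b\}$. We identify the orbit of $\{(\infty,0),p\}$ with the point $p$. Orbits of pairs of points are \emph{differences}. For even $n$, the orbits of the pairs $\{(i,0),(i,n/2)\}$ are \emph{short}. All other orbits are \emph{full}.

A partition of $P$ into $l$ blocks defines $M$ sequences, where $X_i(t)$ is the block containing $(i,t)$. A nontrivial value $H_{X_i,X_j}(\tau)$ is the number of pairs inside blocks that lie in the orbit of $\{(i,0),(j,\tau)\}$, doubled if that orbit is short.

Accordingly, let $V$ consist of one \emph{token} for each point and $\lambda$ tokens for each full difference. Then $|V|\le k^2n$. A \emph{clique} is a $(k+1)$-subset of $P^*$, with exactly one element in row $\infty$, whose $r$ pairs lie in distinct full orbits. Choosing one token from each of these orbits gives a \emph{tile}. Thus a tile consists of a block of $k$ points and one token for each difference of that block. A subset of $V$ is \emph{tileable} if it is a disjoint union of tiles. We shall tile all of $V$ except for a few tokens set aside at the start.

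\begin{lemma}\label{generic}
Let $F\subseteq V$. Consider a simple graph on at most $3k^2$ vertices, each with a prescribed colour, in which no edge has both ends in row $\infty$. Some vertices, the roots, are placed at distinct elements of $P^*$ of their colours. Place each other vertex independently and uniformly among the elements of its colour. Then, except with probability $\lesssim(|F|+1)/n$, the following hold.
\begin{enumerate}
\item All positions are distinct.
\item The edges with a non-root end lie in distinct full orbits. These orbits have no token in $F$ and contain no edge joining two roots.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A non-root $u$ has at least $n/2$ possible positions. Given the other vertices, at most one position coincides with a given vertex, and at most two put an edge $uv$ in a given orbit. This also bounds the chance that two edges share an orbit, provided that some non-root lies in just one of them. Otherwise the edges are $ua$ and $ub$ with distinct roots $a,b$. A translation taking the first to the second must send $a$ to $u$ and $u$ to $b$. So $2u=a+b$ in the second coordinate, which has at most two solutions. A union bound finishes the proof.
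\end{IEEEproof}

The orbit of $\{(i,x),(j,y)\}$ has one \emph{end} in row $i$ and one in row $j$, and its parity is that of $x-y$. A \emph{cell} consists of all tokens whose orbits have given rows and a given parity. There are $\lesssim1$ cells, each of size at least $n/5$. The \emph{profile} $\pi(A)$ of $A\subseteq V$ is the vector counting its tokens in each cell.

Let $n_i$ count the points in row $i$, and let $d_i$ count the ends in row $i$ of difference tokens. Both are linear functions of the profile. Let $\Lambda$ be the group of integer vectors, indexed by cells, that satisfy the following conditions.
\begin{enumerate}
\item[(L1)] $d_i=(k-1)n_i$ for $0\le i<M$.
\item[(L2)] $k$ divides $\sum_i n_i$.
\item[(L3)] The number of odd difference tokens plus $k-1$ times the number of odd points is even.
\end{enumerate}
Every tile has its profile in $\Lambda$. For (L3), note that a tile with $j$ odd points contributes the even number $j(k-j)+(k-1)j$.

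Let $o$ be the even colour of row $0$. For colours $\alpha,\beta$ of points, let $b(\alpha,\beta)$ be the profile of a tile whose points have colours $\alpha,\beta,o,\ldots,o$. Call these $\lesssim1$ profiles \emph{basic}.

\begin{lemma}\label{lattice}
Every $z\in\Lambda$ is an integer combination of basic profiles with coefficients of absolute value $\lesssim\|z\|_1$.
\end{lemma}

\begin{IEEEproof}
Let $\langle\alpha\beta\rangle$ be the unit vector of the cell of differences between colours $\alpha$ and $\beta$. Then
\[
D(\alpha,\beta):=b(\alpha,\beta)-b(\alpha,o)-b(\beta,o)+b(o,o)
=\langle\alpha\beta\rangle-\langle\alpha o\rangle-\langle\beta o\rangle+\langle oo\rangle .
\]
We reduce $z$ to zero in stages, staying in $\Lambda$. Multiples of $b(\alpha,o)$ with $\alpha\ne o$ clear all point coordinates except that of $o$. By (L2), a multiple of $b(o,o)$ clears that one. Multiples of $D(\alpha,\beta)$ then clear all difference cells with no end in row $0$. If $n$ is odd, (L1) for $i\ne0$ and then for $i=0$ shows that nothing remains.

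If $n$ is even, let $o'$ be the odd colour of row $0$. For $i\ne0$, clear the odd cell with rows $0,i$ using $D(\alpha,o')$, where $\alpha$ is the even colour of row $i$. By (L1), what remains is $t(\langle oo\rangle-\langle oo'\rangle)$ for an integer $t$. By (L3), $t$ is even, so this is a multiple of $D(o',o')=2\langle oo\rangle-2\langle oo'\rangle$.

There are at most five stages. In each, the multipliers and the new norm are $\lesssim$ the previous norm.
\end{IEEEproof}

\subsection{Direct Constructions of Absorbers}

A \emph{switch} for a nonempty set $X\subseteq V$ is a set $W\subseteq V\setminus X$ such that $W\cup\{x\}$ is tileable for every $x\in X$.

\begin{lemma}\label{switch}
Let $X$ be a nonempty set of at most $100$ tokens of one cell, and let $F\subseteq V$ be small. Then $X$ has a switch of size $\lesssim1$ that avoids $F$.
\end{lemma}

\begin{IEEEproof}
When several pieces are built in turn, we add $X$ and all tokens already chosen to $F$, so that the pieces are disjoint. Steps 1--3 treat $X=\{x,y\}$.

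\emph{Step 1: a special pair of differences.} Suppose that $x$ and $y$ are tokens of $[cd]$ and $[ad]$, where $a,b,c,d$ are distinct points and $[ab]=[bc]$. Suppose also that $[ab],[cd],[ad]$ are distinct and full, and that $[ab]$ has no token in $F$.

Fill a $k\times k$ array with new vertices, leaving the top left position empty. Assign the vertices on the antidiagonal to row $\infty$ and the others to row $0$. Let $R_1,\ldots,R_k$ be the horizontal lines and $C_1,\ldots,C_k$ the vertical lines of the array, with $b$ added to $R_1$ and $d$ added to $C_1$. Each line has $k$ vertices, exactly one of them in row $\infty$.

Let $E$ consist of the pairs inside a line and the pairs joining $a$ or $c$ to a new vertex. The $2k$ sets
\[
R_i\cup\{a\},\quad C_i\cup\{c\}\qquad(1\le i\le k)
\]
cover exactly the pairs in $E\cup\{ab,cd\}$, each once. After exchanging $a$ and $c$, they cover exactly the pairs in $E\cup\{cb,ad\}$, each once.

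Every pair in $E$ contains a new vertex. By Lemma \ref{generic}, we can place the new vertices so that these pairs lie in distinct full orbits, different from $[ab],[cd],[ad]$ and with no token in $F$. One token from each of these orbits, together with one token of $[ab]=[cb]$, forms a switch.

\emph{Step 2: any two difference tokens of one cell.} If $x$ and $y$ belong to the same orbit, use Lemma \ref{generic} to find a tile $A\ni x$ with $A\setminus\{x\}$ avoiding $F$. Then $A\setminus\{x\}$ is a switch.

Otherwise their orbits are $[cd]$ and $[c'd]$, where $d=(j,0)$, $c=(i,g)$, $c'=(i,g+2t)$ and $t\ne0$. For $h\in\Z_n$, put
\[
a=(i,g+2h),\qquad b=(i,g+h),\qquad b'=(i,g+h+t).
\]
Then $[ab]=[bc]$ and $[ab']=[b'c']$. We require each of $\{a,b,c,d\}$ and $\{a,b',c',d\}$ to have four elements. We also require $[ab],[ab'],[ad]$ to be distinct full orbits with no token in $F\cup X$. These orbits correspond to the residues $h$, $h-t$ and $g+2h$. As $t\ne0$, any failure forces one of $O(|F|+1)$ congruences $\kappa h\equiv\text{const}\pmod n$ with $1\le\kappa\le4$. So a suitable $h$ exists.

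Let $z$ be a token of $[ad]$. Step 1 gives a switch $W_1$ for $\{x,z\}$ that avoids the tokens of $[ab']$, and then a switch $W_2$ for $\{y,z\}$. The set $W_1\cup W_2\cup\{z\}$ is a switch for $\{x,y\}$.

\emph{Step 3: two points of one colour.} Apply Lemma \ref{generic} with roots $(\infty,0),x,y$ and new points $u_1,\ldots,u_{k-1}$. It gives two tiles
\[
B\cup\{x,x_1,\ldots,x_{k-1}\},\qquad B\cup\{y,y_1,\ldots,y_{k-1}\}
\]
with intersection $B$, where $x_j$ and $y_j$ are tokens of $[xu_j]$ and $[yu_j]$. These two tokens lie in one cell, so Step 2 gives a switch $W_j$ for them. Put $W=B\cup\bigcup_j(W_j\cup\{x_j,y_j\})$. Then $W\cup\{x\}$ splits into the first tile and the tileable sets $W_j\cup\{y_j\}$. The same argument applies to $y$.

\emph{Step 4: $X=\{x_1,\ldots,x_t\}$.} Represent the orbits of the $x_i$ by pairs having the same two colours. By Lemma \ref{generic}, they extend to disjoint tiles $A_i=\{x_i,z_{i,2},\ldots,z_{i,r}\}$ of equal profile. Index the tokens so that the cell of $z_{i,s}$ does not depend on $i$. For $i<t$, take a switch $W_{i,s}$ for $\{z_{i,s},z_{i+1,s}\}$. Let $W$ consist of these switches and all the $z_{i,s}$. To tile $W\cup\{x_j\}$, use $A_j$, and join $W_{i,s}$ to $z_{i,s}$ if $i<j$ and to $z_{i+1,s}$ if $i\ge j$.
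\end{IEEEproof}

\begin{lemma}\label{absorber}
Let $U,F\subseteq V$ be small, and let $h$ be an integer vector with $0\le h\le\pi(U)$. There is $W\subseteq V\setminus(U\cup F)$ with $|W|\lesssim|U|+1$ such that $W\cup U'$ is tileable for every $U'\subseteq U$ of profile $h$.
\end{lemma}

\begin{IEEEproof}
We treat the cells in turn, adding $U$ and the earlier pieces to $F$. So assume that $U$ lies in one cell and that $h$ is an integer. Take the graph of Lemma \ref{template} with $m=\max\{|U|,m_0\}$. Identify $Y$ and $Z$ with disjoint sets of tokens of this cell, so that $U\subseteq Z$ and $(Y\cup Z)\setminus U$ avoids $F$. Fix $Z_1\subseteq Z\setminus U$ of size $m-h$.

For each $v\in X$, Lemma \ref{switch} gives a switch $W_v$ for the neighbourhood of $v$. Choose these switches disjoint from each other and from $F\cup Y\cup Z$. Put $W=Y\cup Z_1\cup\bigcup_vW_v$. Given $U'$, match $X$ to $Y\cup Z_1\cup U'$, and tile each $W_v$ together with the partner of $v$.
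\end{IEEEproof}

\subsection{Random Constructions of Packings}

For a weighted family of sets, the \emph{load} of an element or of a pair is the total weight of the members containing it. The next lemma is a version of the theorem of Kahn \cite{Kahn} with explicit dependence on $r$.

\begin{lemma}\label{nibble}
Let $\mathcal H$ be a family of $r$-subsets of an $N$-set, and let $0<\varepsilon\le1/(3r)$. Suppose that nonnegative weights $t$ on $\mathcal H$ give every element load $1$, and that
\begin{equation}\label{spread}
\sum_{B:\,|A\cap B|\ge2}t(B)\,\varepsilon^{-|A\cap B|}\le\varepsilon^{14}\qquad\text{for all }A\in\mathcal H .
\end{equation}
Then some disjoint members of $\mathcal H$ cover all but at most $4r\varepsilon N$ elements.
\end{lemma}

\begin{IEEEproof}
Put $\theta=\varepsilon^2$, $\delta=\varepsilon^9$, $p_j=e^{-j\theta}$ and $J=\lfloor\theta^{-1}\ln(1/\varepsilon)\rfloor$. Then $J\le\varepsilon^{-3}$ and $\varepsilon\le p_J\le2\varepsilon$. Write $|t|$ for total weight.

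We build random sets $V_0\supseteq\cdots\supseteq V_J$ and weights $t_j\le p_j^{1-r}t$ supported on members inside $V_j$. Under $t_j$, elements will have load at most $1$ and pairs will have load at most $\delta$. By (\ref{spread}), we may start with the whole ground set and $t_0=t$.

\emph{One round.} Given $V_j$ and $t_j$, add weighted singletons to bring every load in $V_j$ up to $1$. Activate each member or singleton independently, with probability $1-e^{-\theta w}$ if its weight is $w$. \emph{Keep} every active member of $\mathcal H$ that meets no other active member. Obtain $V_{j+1}$ by deleting all active sets from $V_j$. The members kept over all rounds are disjoint.

A member $A$ is kept with probability at least
\[
(1-e^{-\theta t_j(A)})\,e^{-\theta(r-t_j(A))}\ge\theta e^{-r\theta}t_j(A).
\]
The sets meeting a given $S\subseteq V_j$ have total weight between $|S|-\binom{|S|}2\delta$ and $|S|$. Hence, for $|S|\le2r$ and conditional on the past,
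\begin{equation}\label{survive}
e^{-\theta|S|}\le\Pr(S\subseteq V_{j+1})\le(1+\delta)e^{-\theta|S|},
\end{equation}
with equality on the left for singletons.

Put $t'(A)=e^{(r-1)\theta}t_j(A)$ if $A\subseteq V_{j+1}$, and $t'(A)=0$ otherwise. The conditional mean of $|t'|$ is at least $e^{-\theta}|t_j|$. Obtain $t_{j+1}$ from $t'$ by lowering weights at each overloaded element or pair in turn, until its limit holds. The weight lost is at most the sum of the excess loads under $t'$.

\emph{Excess at elements.} Condition on the past and on $x\in V_{j+1}$. Let $y\le1$ and $Y$ be the loads of $x$ under $t_j$ and $t'$. By (\ref{survive}), $\E Y\ge y$. In $\E Y^2$, the pairs of members meeting only in $x$ contribute at most $(1+\delta)y^2$. The other pairs have $\sum t_j(A)t_j(B)\le r\delta$, so they contribute at most $e^{2r\theta}r\delta\le2r\delta$. Therefore
\[
\E(Y-y)^2\le\E Y^2-y^2\le3r\delta\le\varepsilon^8 .
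\]
The expected total excess at elements is thus at most $\varepsilon^4N$.

\emph{Excess at pairs.} Iterating (\ref{survive}) gives the unconditional bound $\Pr(S\subseteq V_{j+1})\le2p_{j+1}^{|S|}$ for $|S|\le2r$. So the expected sum of the squared pair loads under $t'$ is at most
\[
\sum_{A,B}\binom{|A\cap B|}2t(A)t(B)\cdot2p_{j+1}^{2-|A\cap B|}\le r^2|t|\varepsilon^{14}=rN\varepsilon^{14}.
\]
A pair of load $u$ has excess at most $u^2/\delta$. The expected total excess at pairs is thus also at most $\varepsilon^4N$.

\emph{Summation.} We have $\theta e^{-r\theta}+e^{-\theta}\ge1-r\theta^2$ and $|t_j|\le N/r$. So in each round, the expected number of members kept plus $\E|t_{j+1}|$ is at least $\E|t_j|-3\varepsilon^4N$. Also $|t_0|=N/r$ and $\E|t_J|\le\E|V_J|/r=p_JN/r\le\varepsilon N$. The expected total number of members kept is therefore at least $N/r-4\varepsilon N$.
\end{IEEEproof}

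We now define a random tile. Let $p_0=(\infty,0)$, and let $p_1,\ldots,p_k$ be independent uniform points. Call the edges of the complete graph on $\{0,\ldots,k\}$ \emph{slots}. For each slot $s=uv$, independently choose a uniform token $\xi_s$ of $[p_up_v]$. It is undefined if $p_u=p_v$ or if the orbit is short. The outcome is \emph{proper} if $p_0,\ldots,p_k$ form a clique. In that case the $\xi_s$ form a tile $\xi$. We need three facts.
\begin{enumerate}
\item[(R1)] For every token $x$, $\sum_s\Pr(\xi_s=x)=k/(Mn)$. This is clear for a point. For a difference token the sum is $\binom k2\cdot2/(\lambda M^2n)$, which is the same number.
\item[(R2)] Given $\xi_s=x$, the outcome is improper with probability $\lesssim1/n$. To see this, condition on all colours and on the ends of $s$, and apply Lemma \ref{generic}.
\item[(R3)] If $f$ given slots form a forest, then their tokens all lie in a given set $A$ with probability at most $(2|A|/n)^f$. This remains true given $\xi_s=x$, if $s$ is a further slot that forms a forest with them. Indeed, given the rows, the differences of second coordinates along a forest are independent and uniform, and each token allows at most two values.
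\end{enumerate}

\begin{lemma}\label{almost}
Suppose that $V\setminus V'$ is small and $\pi(V')\in\Lambda$. For any constant $c>0$, if $C$ is large enough in terms of $c$, then $V'$ has a tileable subset that misses at most $k^{-c}n$ of its tokens. The meaning of ``small'' does not depend on $c$.
\end{lemma}

\begin{IEEEproof}
We first weight the tiles in $V'$ so that all loads are $1$. Let $\mathcal B$ be the space of real functions on $V'$ whose vector of cell sums satisfies (L1), with the maximum norm. It contains the constant $1$ and the indicator of every tile in $V'$.

Let $\mathcal E$ be the event that the outcome is proper and $\xi\subseteq V'$. For a real function $w$ of the outcome, define $Lw\in\mathcal B$ by
\[
(Lw)(x)=\frac{Mn}k\sum_s\E\bigl[w\,\mathbf 1_{\mathcal E}\,\mathbf 1_{\xi_s=x}\bigr].
\]
Put $\gamma=(|V\setminus V'|+1)/n$. Any two slots form a forest, so (R2) and (R3) give
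\begin{equation}\label{bad}
\Pr(\mathcal E\text{ fails}\mid\xi_s=x)\lesssim\gamma\qquad(x\in V').
\end{equation}

Extend $g\in\mathcal B$ by zero to all other tokens and to undefined values. Let $\bar g$ be its mean over $P$, and let $\tilde g(p)$ be its mean over the row of the point $p$. Define a function of the outcome by
\[
Tg=\bar g+\sum_{u=1}^k\bigl(g(p_u)-\bar g\bigr)
+\sum_{1\le u<v\le k}\bigl(g(\xi_{uv})-\tilde g(p_u)-\tilde g(p_v)+\bar g\bigr).
\]
Given $p_u$, a difference token with $j$ ends in the row of $p_u$ equals $\xi_{uv}$ with probability $j/(\lambda Mn)$. So (L1) says that $\E[g(\xi_{uv})\mid p_u]=\tilde g(p_u)$. Hence each term of the last sum has mean zero given either one of its two points.

It follows that $\E[Tg\mid p_u=x]=g(x)$. Given $\xi_{uv}=x$ with $u,v\ge1$, all terms involving a third point have mean zero, and each of $p_u,p_v$ is uniform within its row. The remaining terms therefore have total mean $g(x)$. Thus $\E[Tg\mid\xi_s=x]=g(x)$ in all cases.

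Clearly $\|Tg\|\lesssim\|g\|$. Now (R1) and (\ref{bad}) give
\[
\|LTg-g\|\lesssim\gamma\|g\|,\qquad\|L1-1\|\lesssim\gamma .
\]
As $V\setminus V'$ is small, the linear map $LT$ has an inverse on $\mathcal B$ of norm at most $2$. The function $w=1+T(LT)^{-1}(1-L1)$ then satisfies $Lw=1$ and $0\le w\le2$. So the weights
\[
t(A)=\frac{Mn}k\,\E\bigl[w\,\mathbf 1_{\mathcal E}\,\mathbf 1_{\xi=A}\bigr]\le2n\Pr(\xi=A)
\]
give load $1$ to every token of $V'$.

It remains to check (\ref{spread}) with $\varepsilon=k^{-c-6}$. Fix a tile $A$. If $|\xi\cap A|\ge2$, the slots with tokens in $A$ form a graph whose spanning forests have $f$ edges, for some $2\le f\le k$. This graph has at most $\binom{f+1}2\le kf$ edges. There are at most $r^f$ forests with $f$ edges, so by (R3) the left side of (\ref{spread}) is at most
\[
2n\sum_{f\ge2}\left(\frac{2r^2\varepsilon^{-k}}n\right)^f\le\frac{16r^4\varepsilon^{-2k}}n\le\varepsilon^{14},
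\]
because $n\ge k^{Ck}$. Lemma \ref{nibble} leaves at most $4r\varepsilon k^2n\le k^{-c}n$ tokens uncovered.
\end{IEEEproof}

\begin{lemma}\label{reservoir}
Let $\rho=k^{-c}$ for a constant $c>0$, and let $C$ be large enough in terms of $c$. There is $Z\subseteq V$ with $|Z|\le2\rho k^2n$ such that every token $x$ lies in at least $\rho^2n/(20r^2)$ tiles inside $Z\cup\{x\}$ that pairwise meet only in $x$.
\end{lemma}

\begin{IEEEproof}
Put each token in $Z$ independently with probability $\rho$. Fix $x$, and let $N_x$ be the largest number of tiles as in the statement. Fix a slot $s$ that can hold $x$. Let $A,A'$ be independent copies of $\xi\setminus\{x\}$, conditioned on $\xi_s=x$ and on the outcome being proper. By (R2), the second conditioning at most doubles probabilities.

Fix $A$ and suppose that $A'$ meets it. Consider the graph formed by $s$ and the slots of $A'$ with tokens in $A$. Extend $s$ to a spanning forest of this graph, with $f+1$ edges, where $1\le f<k$. Then $|A\cap A'|\le\binom{f+2}2-1$. This bound is $2$ for $f=1$ and is always at most $kf$. By (R3),
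\[
\E\bigl[\rho^{-|A\cap A'|}\mathbf 1_{A\cap A'\ne\emptyset}\bigr]
\le\frac{4r^2}{\rho^2n}+2\sum_{f\ge2}\left(\frac{2r^2\rho^{-k}}n\right)^f
\le\eta:=\frac{5r^2}{\rho^2n}.
\]

Take $N=\lceil\rho^{1-r}/\eta\rceil$ independent copies of $A$, independent also of $Z$. On average, $N\rho^{r-1}$ of them lie in $Z$. The expected number of intersecting pairs among those is at most $\binom N2\rho^{2r-2}\eta\le N\rho^{r-1}/2$. Deleting one copy from each such pair shows that $\E N_x\ge1/(2\eta)$.

Adding or removing one token of $Z$ changes $N_x$ by at most $1$. By Lemma \ref{mcd},
\[
\Pr\left(N_x<\frac1{4\eta}\right)\le\exp\left(-\frac1{8\eta^2|V|}\right)\le e^{-\sqrt n}<\frac1{2|V|}.
\]
By Markov's inequality, $|Z|\le2\rho|V|$ with probability at least $1/2$. So some $Z$ has all the required properties.
\end{IEEEproof}

\subsection{Constructions of Optimal FHS Sets}

\begin{theorem}\label{tiling}
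If $F\subseteq V$, $|F|\le k^4$ and $\pi(V\setminus F)\in\Lambda$, then $V\setminus F$ is tileable.
\end{theorem}

\begin{IEEEproof}
Choose absolute constants $c_1$, $c_2$ and $C$ in this order, each sufficiently large. Put $\rho=k^{-c_1}$ and $m=\lceil\rho n\rceil$, and take $Z$ from Lemma \ref{reservoir}. By Lemma \ref{generic}, we can reserve $2m$ tiles of each basic profile $b$, all disjoint and avoiding $Z\cup F$. Let $U$ be the union of these tiles and $Z\setminus F$. Apply Lemma \ref{absorber} with
\[
h=\pi(U)-m\sum_bb
\]
to obtain $W$. All sets used so far have size $\lesssim\rho n$, with an exponent independent of $c_1$. They are therefore small.

Some subset of $U$ has profile $h$, so $\pi(W)+h\in\Lambda$. Hence $\pi(U\cup W)\in\Lambda$, and $V'=V\setminus(F\cup U\cup W)$ also has its profile in $\Lambda$. By Lemma \ref{almost}, we can tile $V'$ except for a set $R$ with $|R|\le k^{-c_2}n$. Note that $\pi(R)\in\Lambda$.

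Since $r|R|+|F|<\rho^2n/(20r^2)$, we can cover the tokens of $R$ one at a time by disjoint tiles whose other tokens lie in $Z\setminus F$. Let $Z_0$ be the part of $Z$ that they use. As $R\cup Z_0$ is tileable, $\pi(Z_0)\in\Lambda$. By Lemma \ref{lattice}, $\pi(Z_0)=\sum_bm_bb$ with integers $|m_b|\lesssim|R|$. In particular, $|m_b|\le m$.

Now use $m-m_b$ of the reserved tiles of each profile $b$. The uncovered part $U'$ of $U$ has profile
\[
\pi(U)-\sum_bm_bb-\sum_b(m-m_b)b=h .
\]
So $W\cup U'$ is tileable, which completes the tiling.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
It suffices to treat the least $l$ that satisfies the inequality. Put $\mu=lk-nM$ and $\nu=\gcd(n,2)$, so that $1\le\mu\le k+1$. Write $\phi_i=d_i-(k-1)n_i$. Each point forms a pair in a full orbit with exactly $Mn-\nu$ other points. Hence $d_i(V)=\lambda(Mn-\nu)$ and $\phi_i(V)=-\lambda\nu$.

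We first choose $F_1\subseteq V$ with $\phi_i(F_1)=\lambda(\mu-\nu)$ for all $i$.

Case 1: $\mu\ge\nu$. The number $\lambda M(\mu-\nu)$ is even. Indeed, if $\lambda M$ is odd, then $k$ is even and $\mu\equiv n\equiv\nu\pmod2$. List each of the $M$ rows $\lambda(\mu-\nu)$ times, and split the list into pairs. For each pair, put into $F_1$ a new difference token with ends in those rows. These tokens will stay unused.

Case 2: $\mu<\nu$. Then $\mu=1$ and $n$ is even, so $\lambda$ is even by hypothesis. In each row choose $\lambda/2$ disjoint pairs $\{(i,x),(i,x+n/2)\}$. By Lemma \ref{generic}, extend them to disjoint blocks of $k$ points, so that all other pairs inside these blocks lie in distinct full orbits. Let $F_1$ consist of their points and one token of each of these full orbits. A block whose short pair is in row $i$ contributes $-2$ to $\phi_i$ and $0$ to every other $\phi_j$. So $\phi_i(F_1)=-\lambda$, as required.

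Next, use Lemma \ref{generic} to choose $\mu$ further disjoint blocks of size $k-1$, each with $\lambda$ points in every row. Their points avoid $F_1$, and their pairs lie in distinct full orbits with no token in $F_1$. Obtain $F$ from $F_1$ by adding their points and one token of each of these orbits. Then $|F|\le2k^3\le k^4$. We check that $\pi(V\setminus F)\in\Lambda$.

For (L1), each block of size $k-1$ contributes $-\lambda$ to every $\phi_i$. So
\[
\phi_i(V\setminus F)=-\lambda\nu-\lambda(\mu-\nu)+\lambda\mu=0 .
\]
For (L2), the number of points outside these blocks is $nM-\mu(k-1)=k(l-\mu)$, and the number of points in $F_1$ is a multiple of $k$. Condition (L3) is vacuous for odd $n$. For even $n$, a block of size $k-1$ with $j$ odd points contributes $j(k-1-j)+(k-1)j\equiv j\pmod2$. We may prescribe the colours in the last block, so we give it zero or one odd point, whichever makes (L3) hold.

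By Theorem \ref{tiling}, $V\setminus F$ is tileable. The blocks of the tiles and the blocks chosen above partition $P$. Of these, $\mu$ have size $k-1$ and the others have size $k$, so there are $l$ blocks. Each full difference occurs at most $\lambda$ times inside blocks, and each short difference at most $\lambda/2$ times. So all nontrivial correlation values of the resulting sequences are at most $\lambda$. The $M$ sequences are distinct because $\lambda<n$.
\end{IEEEproof}

\begin{corollary}\label{opt}
Let $l<nM$, let $\lambda$ be the Peng-Fan bound for $n,M,l$, and let $k=\lambda M+1$. Suppose that $n\ge k^{4Ck}$. Then an optimal $(n,M,\lambda;l)$-FHS set exists unless $n$ is even, $\lambda$ is odd and $lk=nM+1$. In that case the least possible value of $H(S)$ is $\lambda+1$.
\end{corollary}

\begin{IEEEproof}
The first claim follows from (\ref{bound}), Lemma \ref{pf} and Theorem \ref{main}. In the exceptional case, Lemma \ref{nec} excludes $\lambda$. Theorem \ref{main} applies to $\lambda+1$, because $k+M\le2k\le k^2$ gives $(k+M)^{C(k+M)}\le k^{4Ck}$.
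\end{IEEEproof}

Remark: Splitting a block never increases a correlation, so all $l$ frequencies can be made to occur. Since $k\le M(1+n/l)$, the corollary covers all $l<nM$ with $M(1+n/l)\le c\log n/\log\log n$, for large $n$ and an absolute constant $c>0$. The exception requires $M$ to be even, so it does not arise for a single sequence.

Remark: Bao and Ji obtain optimal $(tv,M,t;v)$-FHS sets when every prime factor of $v$ exceeds $tM$. Corollary \ref{opt} gives them for every $v$ that is large in terms of $t$ and $M$. Their $(n,2,4;(n+1)/4)$-FHS sets require $n/3$ to be a product of primes congruent to $1$ modulo $4$. Corollary \ref{opt} gives optimal $(n,2,4;l)$-FHS sets for every large $n$ and every $l$ with $(2n+1)/9\le l\le2n/7$.

\section{Concluding Remarks}

We determined the least alphabet size of an FHS set for all lengths $n\ge k^{Ck}$. In this range, a single parity condition is the only obstruction to the Peng-Fan bound. We also found the largest number of sequences of length $2(2^m-1)$ with correlation $2$ over $2^m$ frequencies, for $m\ge3$.

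The length threshold must depend on both $M$ and $\lambda$. If $l=n<M$, the Peng-Fan bound is $1$, but two of the $nM>l^2$ shifts agree in their first two positions. If $M=1$, $l=2$ and $n\equiv1\pmod4$, Lemma \ref{nec} forces every nontrivial autocorrelation value of an optimal sequence to be the even number $(n-1)/2$. This is impossible, since the autocorrelation values of a binary sequence have the parity of $n$.

We do not know the true order of the threshold, and we have not computed $C$. The proof of Theorem \ref{main} is probabilistic. It does not replace explicit constructions at short lengths, and it does not reach family sizes comparable to the alphabet size. In particular, we have not determined the largest family size for the remaining parameters of the algebraic construction in \cite{BJ}.

\end{document}
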